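# Short proofs for optimal proof systems in the Boolean hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egidy, Glaßer and Herold proved that p-optimal proof systems for DP yield p-optimal proof systems for coDP, and that the analogous implication for optimal proof systems fails relative to an oracle. We give short, self-contained proofs of both results. For the first, the required proof system is a projection of a p-optimal system for one coNP set. For the second, the oracle is built with a single kind of requirement, and nothing is coded into it.

## 1. Introduction

A *proof system* for a set $L\subseteq\Sigma^*=\{0,1\}^*$ is a total function $f\in\mathrm{FP}$ with range $L$ [3]. If $f(v)=x$, then $v$ is an *$f$-proof* of $x$.

The system $f$ *simulates* $F\in\mathrm{FP}$ if $f\circ s=F$ for some function $s$ of polynomially bounded output length. It *p-simulates* $F$ if $s$ can be chosen in FP. It is *(p-)optimal* if it (p-)simulates every proof system for $L$ [10]. A class *has (p-)optimal proof systems* if each of its nonempty members has one.

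The class DP consists of the intersections of an NP set and a coNP set, and coDP consists of the unions. We prove the following.

**Theorem A.** *If NP and coNP have p-optimal proof systems, then so does $\Pi_2^p$. In particular, if DP has p-optimal proof systems, then so does coDP. This holds relative to every oracle.*

**Theorem B.** *There is an oracle relative to which*

* *(a) coNP has p-optimal proof systems;*
* *(b) some nonempty set in coDP has no optimal proof system;*
* *(c) DP has optimal proof systems.*

These statements contain both main theorems of Egidy, Glaßer and Herold [6].

### Previous proofs

The implication from DP to coDP is proved in [6, §3]. That proof uses two auxiliary machines, two families of auxiliary proof systems, and a universal system indexed by three machine codes, with running times tracked throughout.

The unrelativized statement about $\Pi_2^p$ also follows from earlier work of Khaniki [7, §3.2]. Using bounded arithmetic, he shows that p-optimal systems for SAT and TAUT refute Pudlák's conjecture $\mathsf{RFN}_1$ [11]. He also shows that this conjecture fails exactly when the $\Pi_2^p$-complete set $\Sigma_1^q$-TAUT has a p-optimal system.

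The only proof of Theorem B that I know is [6, §4]. It obtains (a) by coding the computations of proof systems into the oracle. The coding interferes with the diagonalization for (b). Controlling this takes six validity conditions, three kinds of tasks, tower-spaced lengths, a dependency graph, and two minimal-counterexample arguments. A recent oracle of Egidy [4] also obtains p-optimality by coding. It does so for all of PSPACE, so it does not give (b).

### What is new

The contribution is the proofs, not the statements.

* **Theorem A.** We make the simulating program part of an *instance* of a coNP set. A p-optimal system for that set then already does the work of the universal system, and it only remains to project it.
* **Theorem B.** We show that the coding is unnecessary. The diagonalization only restricts the lengths at which the oracle has *exactly one* word. A counterexample to a coNP statement survives when all unqueried words are added to the oracle, and then every large length has at least two words. So the restrictions do not help in proving coNP statements, and one natural proof system is p-optimal.

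No result about proof systems is used without proof. Beyond standard facts about Turing machines, we use only $\mathrm{NP}^{\mathrm{QBF}}=\mathrm{P}^{\mathrm{QBF}}$, where QBF is the PSPACE-complete set of true quantified Boolean formulas [1].

### Borrowed ideas

Both [6] and [7] apply p-optimality first for NP and then for coNP, as we do. Describing proofs by programs is reminiscent of Krajíček's implicit proofs [9]. The "not exactly one word" language, and the step of adding an unqueried word, come from [6]. Making a machine fail if possible, and otherwise exploiting its correctness on all allowed oracles over a base where P = NP, is the generic-oracle method of Blum and Impagliazzo [2]. See [5] for another use of such robust correctness for proof systems.

## 2. Preliminaries

When we describe a function into a nonempty set $L$, all inputs not covered by the description are mapped to a fixed element of $L$. Every nonempty decidable set has a proof system: map each accepting computation to its input. This fact and the following standard lemma hold relative to every oracle.

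**Lemma 1.** *A (p-)optimal proof system $f$ for $L$ (p-)simulates every $F\in\mathrm{FP}$ whose range is contained in $L$.*

*Proof.* The map $0w\mapsto f(w)$, $1w\mapsto F(w)$ is a proof system for $L$. If $f$ simulates it via $s$, then $f(s(1w))=F(w)$ for all $w$. ∎

## 3. Proof of Theorem A

Let $L\in\Pi_2^p$ be nonempty. Choose $A\in\mathrm{NP}$ and a polynomial $p$ such that
$$x\in L\iff \langle x,y\rangle\in A\ \text{ for all } y\in\Sigma^{p(|x|)}.$$
Let $f$ be a p-optimal proof system for $A$. Let $B$ be the set of tuples $\langle x,e,w,0^t\rangle$ such that

> for every $y\in\Sigma^{p(|x|)}$, the program $e$ on input $\langle w,y\rangle$ outputs an $f$-proof of $\langle x,y\rangle$ within $t$ steps.

Then $B\in\mathrm{coNP}$, and the first component of every member of $B$ lies in $L$.

Let $F$ be any proof system for $L$. The function
$$\langle w,y\rangle\mapsto\langle F(w),y\rangle\qquad\text{for } |y|=p(|F(w)|)$$
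takes values in $A$. By Lemma 1, $f$ p-simulates it via some polynomial-time program $e$. Hence, for a suitable polynomial $q$,
$$\widehat F(w):=\langle F(w),e,w,0^{q(|w|)}\rangle\in B\qquad\text{for all } w.$$

In particular, $B$ is nonempty. Fix a p-optimal proof system $g$ for $B$, and let
$$h(v):=\text{the first component of } g(v).$$
The function $h$ does not depend on $F$, and it takes values in $L$. By Lemma 1, $g\circ s=\widehat F$ for some $s\in\mathrm{FP}$, and therefore $h\circ s=F$. So $h$ has range $L$ and p-simulates every proof system for $L$.

The statement about DP follows from $\mathrm{NP}\cup\mathrm{coNP}\subseteq\mathrm{DP}$ and $\mathrm{coDP}\subseteq\Pi_2^p$. The proof is unchanged if all machines and programs have access to an oracle. ∎

## 4. Proof of Theorem B

The oracle is $\mathrm{QBF}\oplus S$, for a set $S$ constructed below. In this section all machines have access to QBF. A superscript shows only the second oracle, and "query" means a query to the second oracle. Machines carry polynomial clocks that do not depend on the oracle.

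### The construction

Enumerate all pairs $(F_i,L_i)$, $i\ge0$, in which $F_i$ is a clocked oracle transducer and $L_i$ is a description of a coDP set. That is,
$$L_i^T=\{x: M_i^T \text{ accepts } x \text{ or } N_i^T \text{ rejects } x\}$$
for two clocked nondeterministic oracle machines $M_i$ and $N_i$. This includes all coNP sets, since $M_i$ may always reject.

Say that pair $i$ *errs on* $T$ if $F_i^T(w)\notin L_i^T$ for some $w$. Such an error depends on only finitely many bits of $T$. Call $n$ a *singleton length* of $T$ if $T$ contains exactly one word of length $n$.

We build $S$ in stages $i=0,1,2,\dots$. At the start of stage $i$, the set $S$ has been fixed on all lengths below some $n_i$, where $n_0=0$. Call a set $T$ ***$i$-admissible*** if

* $T$ agrees with $S$ on all lengths below $n_i$, and
* every singleton length $n\ge n_i$ of $T$ is a multiple of $2^i$.

> **Stage $i$.** If pair $i$ errs on some $i$-admissible $T$, copy $T$ into $S$ on finitely many further lengths, enough to preserve the error. Then, whether or not such a $T$ exists, leave the next $i+1$ lengths of $S$ empty.

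The resulting set has three properties.

1. **$S$ is $i$-admissible for every $i$.** A singleton length $n\ge n_i$ of $S$ is created at a stage $j\ge i$, so it is a multiple of $2^j$.
2. **If pair $i$ does not err on $S$, then it errs on no $i$-admissible set.** Otherwise stage $i$ would have made it err on $S$.
3. **Every infinite arithmetic progression contains infinitely many lengths at which $S$ is empty.** Indeed, $S$ has arbitrarily long runs of empty lengths.

### (a) coNP has p-optimal proof systems

Let $N$ be a clocked nondeterministic oracle machine, and let $L^T$ be the set of words that $N^T$ rejects. Assume that $L^S\ne\emptyset$. Say that a finite set $Q$ of words *certifies* $x$ if
$$x\in L^T\quad\text{for every } T \text{ that agrees with } S \text{ on } Q.$$

Given $x$ and a list of the words in $Q$, this can be decided in polynomial time with our oracle. First query $S$ on $Q$. Then $Q$ fails to certify $x$ exactly when $N$ has an accepting path on $x$ whose query answers are consistent with each other and with the answers just obtained. This is a question in $\mathrm{NP}^{\mathrm{QBF}}=\mathrm{P}^{\mathrm{QBF}}$. Thus
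$$h(\langle x,Q\rangle):=x\qquad\text{if } Q \text{ certifies } x$$
defines a polynomial-time function into $L^S$. We show that $h$ p-simulates every proof system for $L^S$. This also shows that its range is all of $L^S$.

Given such a system, choose $i$ so that the system is $F_i^S$ and $L_i^T=L^T$ for all $T$. On input $w$, compute $x=F_i^S(w)$. Let $t=t(|w|)$ be a polynomial bound on the running time of $F_i$ on $w$ plus that of $N$ on $x$. Let $m$ be the least integer with $m\ge n_i$ and $2^m\ge t+2$. Put
$$Q:=\Sigma^{<m}\ \cup\ \{\text{queries made by } F_i^S \text{ on } w\}.$$
Since $2^m\le\max(2^{n_i},2t+4)$ and $i$ is fixed, $\langle x,Q\rangle$ is computable from $w$ in polynomial time. It remains to show that $Q$ certifies $x$.

Suppose it does not. Then for some $T$ that agrees with $S$ on $Q$, the machine $N^T$ has an accepting path on $x$. Let $R$ be the set of queries on this path. Add to $T$ every word outside $Q\cup R$, and call the result $T'$.

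* The set $T'$ agrees with $S$ on $Q$ and with $T$ on $R$. Hence $F_i^{T'}(w)=x\notin L^{T'}$, so pair $i$ errs on $T'$.
* The set $T'$ agrees with $S$ on all lengths below $m$. At each length $n\ge m$ it contains at least $2^n-t\ge2$ words. By property 1 and $m\ge n_i$, it is $i$-admissible.

Since pair $i$ does not err on $S$, this contradicts property 2.

### (b) A coDP set with no optimal proof system

Let
$$D^T:=\{0^n: n \text{ is not a singleton length of } T\}.$$
Having at least two words of length $n$ is an NP condition, and having none is a coNP condition. So $D$ is one of the enumerated coDP descriptions. By property 3, $D^S\ne\emptyset$.

Suppose that $D^S$ has an optimal proof system. Choose $i$ so that this system is $F_i^S$ and $L_i^T=D^T$ for all $T$. Let
$$H:=\{n\ge n_{i+1}: n \text{ is an odd multiple of } 2^i\}.$$
Since $S$ is $(i+1)$-admissible, $0^n\in D^S$ for all $n\in H$. By Lemma 1, applied to the map $0^n\mapsto0^n$ for $n\in H$, these words have $F_i^S$-proofs $w_n$ of length polynomial in $n$.

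By property 3, we can choose $n\in H$ such that $S$ has no word of length $n$, and so large that $F_i^S$ makes fewer than $2^n$ queries on $w_n$. Let $z\in\Sigma^n$ be a word that it does not query, and put $T:=S\cup\{z\}$.

Then $F_i^T(w_n)=0^n\notin D^T$, so pair $i$ errs on $T$. The set $T$ is $i$-admissible by property 1, because $n\ge n_i$ and $n$ is a multiple of $2^i$. Since pair $i$ does not err on $S$, this contradicts property 2.

### (c) DP has optimal proof systems

This follows from (a) by the intersection argument of [8]. Work relative to the oracle, and let $L=A\cap B\neq\emptyset$ with $A\in\mathrm{NP}$ and $B\in\mathrm{coNP}$. Take a p-optimal system $g$ for $B$. Define a proof system for $L$ by
$$h(\langle v,y\rangle):=g(v)\qquad\text{if } y \text{ is an NP-witness for } g(v)\in A.$$
By Lemma 1, $g$ simulates every proof system for $L$. Appending a witness of polynomial length to each translated proof shows that $h$ does too. ∎

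## 5. The whole Boolean hierarchy

Theorem A also gives the characterization in [6] of Pudlák's conjecture $\mathsf{CON}\vee\mathsf{SAT}$. This conjecture says that TAUT or SAT has no p-optimal proof system.

**Corollary.** *Let $\mathrm{NP}\cup\mathrm{coNP}\subseteq\mathcal C\subseteq\Pi_2^p$. Then $\mathcal C$ has p-optimal proof systems if and only if SAT and TAUT both do. This applies to the Boolean hierarchy, to each of its levels from the second on and their complement classes, and to $\mathrm P^{\mathrm{NP}[k]}$ for all $k\ge1$.*

*Proof.* The class $\mathcal C$ contains SAT and TAUT, which gives one direction. For the other, by Theorem A it suffices to check that p-optimality passes down along polynomial-time many-one reductions [8].

Let $\rho$ reduce $L\neq\emptyset$ to a set with a p-optimal system $f$. Define a proof system for $L$ by $h(\langle x,v\rangle):=x$ if $f(v)=\rho(x)$. For any proof system $F$ for $L$, Lemma 1 gives $s\in\mathrm{FP}$ with $f\circ s=\rho\circ F$. Then $h(\langle F(w),s(w)\rangle)=F(w)$, so $h$ is p-optimal. ∎
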